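\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\x}{\times}
\newcommand{\bd}{\partial}
\newcommand{\SI}{S^{1}}
\newcommand{\CO}{C^{0}}
\newcommand{\CII}{C^{2}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Three-Manifolds Without Smooth Reebless Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gabai, a closed, oriented, irreducible $3$-manifold with positive first Betti number has a taut foliation which is smooth except possibly along toral leaves. We show that the exception cannot be removed, even if tautness is weakened to the absence of Reeb components and no leaf is prescribed. For every $g\ge0$ there are infinitely many closed, irreducible, toroidal $3$-manifolds with first Betti number $2g$ on which every transversely oriented foliation of class $\CII$ has a Reeb component. There are also hyperbolic knots in lens spaces which are the core of the only Reeb component of a $\CO$ foliation, but of no $\CII$ foliation.
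\end{abstract}

\maketitle

\section{Introduction}

S.~P.~Novikov~\cite{nov} and H.~Rosenberg~\cite{ros} showed that a closed, oriented $3$-manifold having a transversely oriented foliation without Reeb components is either irreducible or $S^{2}\x\SI$. D.~Gabai~\cite[Theorem~5.5]{ga1} proved the converse for manifolds with positive first Betti number. In an irreducible manifold, a norm minimizing surface $S$ in a nontrivial homology class is a union of leaves of a taut foliation of finite depth. Giving up finite depth, he made the foliation of class $\Ci$, except possibly along the toral components of $S$. The same methods give Reebless foliations of all irreducible toroidal manifolds. They also solve the problem of F.~Laudenbach and R.~Roussarie~\cite{lr}, which asks for the links that are the cores of the Reeb components of a foliation of $S^{3}$. These foliations, too, are in general only of class $\CO$ along their toral leaves. To our knowledge, it has not been known whether smooth Reebless foliations exist on all of these manifolds.

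J.~Cantwell and L.~Conlon~\cite{cc:open} study the ways in which an open saturated set can be foliated without holonomy. Their results take different forms in classes $C^{0+}$ and $\CII$, since smoothness restricts the approach of the leaves to the border of the set, and they exclude toral leaves. Restrictions of this kind obstruct the smoothing of a given foliation. M.~Brittenham, R.~Naimi and R.~Roberts~\cite{bnr} found obstructions that depend only on the manifold, separating $\CO$ from $\CII$ among the taut foliations of graph manifolds. Their result is sometimes quoted with ``Reebless'' in place of ``taut''. But a toroidal graph manifold always has a smooth Reebless foliation: cut it along incompressible tori into pieces that fiber over $\SI$, and turbulize.

In this paper we prove that Gabai's existence theorem is false in the smooth category. Beside an isolated toral leaf, a $\CII$ foliation has no holonomy. We exhibit hyperbolic manifolds in which every taut foliation transverse to the boundary must have holonomy there, and we build closed manifolds around them.

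\begin{example}
Let $X$ be the exterior of one of the hyperbolic knots of K.~Baker~\cite{baker} in $(S^{2}\x\SI)\#L(5,1)$ that have a lens space surgery. Let $\Sigma$ be a torus with an open disk removed. Glue $\Sigma\x\SI$ to $X$ so that $\{*\}\x\SI$ goes to the meridian of the knot. The resulting closed manifold is irreducible and has first Betti number~$2$. It has a taut foliation which is of class $\Ci$ off a single toral leaf. Every transversely oriented $\CII$ foliation of it has a Reeb component.
\end{example}

\section{Definitions, assumptions, and results}

All $3$-manifolds are compact, connected and oriented, with empty or toral boundary. Save mention to the contrary, foliations have codimension one, are transversely oriented, and are only assumed to be of class $\CO$. Each boundary torus is either a leaf or transverse to the foliation. A foliation is \emph{Reebless} if it has no Reeb component and \emph{taut} if every leaf meets a closed transversal. Taut foliations are Reebless.

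\subsection{Foliations of the torus}\label{torus}

The closed leaves of a foliation of $T^{2}$ are essential and parallel, and the transverse orientation orients them. There is a Reeb annulus exactly when two closed leaves are oppositely oriented. In that case no closed transversal meets a closed leaf. If there is no Reeb annulus, the foliation is the \emph{suspension} of a homeomorphism of $\SI$ and every leaf meets a closed transversal.

A foliation of $T^{2}$ is \emph{linear} if it is defined by a closed, nonsingular $1$-form. It is then a suspension. If it has a closed leaf, it is a fibration by circles.

\subsection{Taut foliations and L-spaces}

We use the following classical facts.

\begin{theorem}[Novikov, Goodman, Rosenberg~\cite{nov,good,ros}]\label{classical}
Let $\FF$ be a foliation of $M$, transverse to $\bd M$.
\begin{enumerate}
\item A leaf that meets no closed transversal is a torus or an annulus.
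\item If $M$ is closed and $\FF$ is Reebless, every leaf is $\pi_{1}$-injective. Either $M$ is irreducible or $\FF$ is the product foliation of $S^{2}\x\SI$ by spheres.
\end{enumerate}
\end{theorem}

\begin{cor}\label{tautcrit}
Let $T_{1},\dots,T_{k}$ be tori transverse to $\FF$, among them all components of $\bd M$, and suppose that each $\FF|T_{i}$ is a suspension. If every toral leaf meets some $T_{i}$, then $\FF$ is taut.
\end{cor}

An \emph{L-space} is a rational homology sphere $Y$ with $\dim\widehat{HF}(Y;\Z/2)=|H_{1}(Y;\Z)|$. Lens spaces and their connected sums are L-spaces.

\begin{theorem}[Ozsv\'ath--Szab\'o~\cite{os:genus}, Bowden~\cite{bow}, Kazez--Roberts~\cite{kr}]\label{lspace}
An L-space has no taut foliation.
\end{theorem}

This applies to foliations that are merely topological, because the leaves and the closed transversals can be smoothed by an isotopy~\cite{cal,ckr}.

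\subsection{Generalized solid tori}

Let $\bd X$ be a single torus and $b_{1}(X)=1$. The Dehn filling along a slope $\alpha$ is denoted by $X(\alpha)$. The \emph{longitude} $\lambda$ is the one slope that is rationally nullhomologous in $X$. We call $X$ hyperbolic if its interior has a complete hyperbolic metric of finite volume. In that case $X$ is irreducible, $\bd X$ is incompressible, and all incompressible tori and annuli are boundary parallel.

\begin{defn}
The manifold $X$ is a \emph{generalized solid torus} if $X(\alpha)$ is an L-space for every slope $\alpha\ne\lambda$ and $X(\lambda)$ contains a nonseparating sphere. It is \emph{rigid} if, in addition, it is hyperbolic and $X(\lambda)$ is not $S^{2}\x\SI$.
\end{defn}

The first term is due to J.~and S.~D.~Rasmussen~\cite{rr}. By T.~Gillespie~\cite{gill}, the condition on $X(\lambda)$ in its definition follows from the condition on the other fillings.

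\subsection{Distinction between the $\CO$ case and the $\CII$ case}

A foliation that induces a suspension on a boundary torus can be spun along that torus, which then becomes a leaf. In class $\CO$ this works for every suspension. In class $\CII$, a toral leaf can only be approached through a linear foliation. Smoothness enters our proofs at this point (Lemma~\ref{collar}) and at one other (Theorem~\ref{levitt}).

\subsection{The main results}

Here is our result for manifolds with boundary.

\begin{theorem}\label{boundary}
A hyperbolic generalized solid torus $X$ has a Reebless $\CII$ foliation with $\bd X$ as a leaf if and only if $X$ fibers over $\SI$. In particular, a rigid manifold has no such foliation.
\end{theorem}

Here is our result for closed manifolds. Both are proven in Section~\ref{smooth}.

\begin{theorem}\label{closed}
Let $X$ be rigid. Let $Z$ be a Seifert fibered space with one boundary torus, whose base orbifold is orientable and has negative Euler characteristic. Form $M=X\cup Z$ by gluing the regular fiber of $Z$ to the longitude of $X$. Then every $\CII$ foliation of $M$ has a Reeb component.
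\end{theorem}

Rigid manifolds exist (Section~\ref{rigid}). In Section~\ref{continuous} we deduce the following.

\begin{theorem}\label{examples}
\mbox{}
\begin{enumerate}
\item For each $g\ge1$, there are infinitely many closed, irreducible $3$-manifolds with $b_{1}=2g$ that have a taut $\CO$ foliation of finite depth, but on which every transversely oriented $\CII$ foliation has a Reeb component.
\item There are infinitely many closed, irreducible, toroidal $3$-manifolds with $b_{1}=0$ that have a Reebless $\CO$ foliation, but on which every $\CII$ foliation, transversely orientable or not, has a Reeb component.
\item There are infinitely many hyperbolic knots in lens spaces, each of which is the core of the only Reeb component of a $\CO$ foliation, but of no $\CII$ foliation, transversely orientable or not.
\end{enumerate}
\end{theorem}

\begin{rem}
The manifolds in (1) have identically vanishing Thurston norm. They must, since otherwise Gabai's theorem would give a taut $\Ci$ foliation.
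\end{rem}

\begin{rem}
We do not decide whether there are examples with odd first Betti number, nor whether transverse orientability can be dropped in (1). Our examples say nothing about links in $S^{3}$.
\end{rem}

\section{Toral leaves}

The first lemma is classical (cf.~\cite{mr}). We include the short proof.

\begin{lemma}\label{collar}
Let $T$ be a toral leaf of a $\CII$ foliation $\FF$, and fix a side on which $T$ is not a limit of toral leaves. Every collar of $T$ on this side contains a torus $T'$, parallel to $T$ and transverse to $\FF$, such that $\FF|T'$ is linear.
\end{lemma}

\begin{proof}
Take a collar $T\x[0,\delta)$ whose interval fibers are transverse to $\FF$. The holonomy of $T$ is generated by commuting $\CII$ local diffeomorphisms $f$ and $g$ of $[0,\delta)$. A small common fixed point $z>0$ would lie on a toral leaf, so we may assume that there is none.

Some element of the holonomy group is a contraction to $0$. If $f$ has no small positive fixed point, take $f$ or $f^{-1}$. Otherwise, let $z>0$ be a small fixed point of $f$. Replacing $g$ by its inverse if necessary, we have $g(z)<z$. The points $g^{k}(z)$ are fixed by $f$ and decrease to a common fixed point, which must be $0$. Thus $g$ is a contraction.

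By the theorems of Szekeres and Kopell~\cite[Section~4.1]{navas}, a $\CII$ contraction is the time one map of a $C^{1}$ vector field, and every $C^{1}$ germ commuting with it belongs to the same flow. The time parameter of this flow gives an increasing $\CII$ coordinate $\tau$ on a smaller interval $(0,\delta)$, tending to $-\infty$ at $0$, in which the holonomy acts by translations.

Write $T=\R^{2}/\Z^{2}$. Extending $\tau$ along the leaves, and decreasing $\delta$ again, we obtain a $\CII$ function $\Phi$ on $\R^{2}\x(0,\delta)$ which defines the lifted foliation. It satisfies $\bd\Phi/\bd z>0$ and
\[
\Phi(u+m,z)=\Phi(u,z)+\ell(m),\qquad m\in\Z^{2},
\]
for a nonzero linear function $\ell$ on $\R^{2}$. The function $\Phi(u,z)-\ell(u)$ descends to $T\x(0,\delta)$ and tends uniformly to $-\infty$ as $z\to0$. Its level set at a large negative value is a graph $T'$ over $T$. On $T'$ we have $d\Phi=d\ell$, which is closed and nonsingular.
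\end{proof}

\begin{prop}\label{trim}
Let $W\not\cong T^{2}\x I$ have a $\CII$ foliation in which the components of $\bd W$ are leaves and every other toral leaf is boundary parallel. Then $W$ has a taut $\CII$ foliation $\GG$ which has no toral leaves, is transverse to $\bd W$, and is linear on each component of $\bd W$.
\end{prop}

\begin{proof}
The toral leaves parallel to a given boundary component cut off nested collars. The union of these leaves is compact by Haefliger's theorem~\cite[Section~6.1]{condel}, so there is a largest such collar. The collars of distinct components are disjoint, since $W\not\cong T^{2}\x I$. Remove them. No toral leaf remains in the interior, so Lemma~\ref{collar} applies to each new boundary leaf. Remove the further collars bounded by the tori $T'$. What remains is diffeomorphic to $W$, and its foliation is taut by Corollary~\ref{tautcrit}.
\end{proof}

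\section{Rigid manifolds}\label{rigid}

T.~Lidman and L.~Watson~\cite{lw} gave examples of nonfibered generalized solid tori and asked for hyperbolic ones. These are supplied by the following theorem, which is the case $r=0$ of~\cite[Theorem~2]{baker}.

\begin{theorem}[Baker]\label{bakerthm}
For each integer $s\ge2$ and each pair $(p,q)$ of coprime integers, there is a knot $K^{p,q}_{0,s}$ in $(S^{2}\x\SI)\#L(s,1)$ with an integral surgery yielding a lens space whose first homology is $\Z/sp^{2}$. For each $s$, infinitely many of these knots are hyperbolic.
\end{theorem}

More precisely, Baker's proof shows that for $s\ge5$ the knot is hyperbolic when $q/p$ has the continued fraction $[j,j,j]$ with $j$ large. In this case $|p|=j^{3}-2j$. For each odd $s\ge5$, fix such a knot with $j$ odd and let $X_{s}$ be its exterior. Then $X_{s}$ has a lens space filling $X_{s}(\mu)$ whose fundamental group has odd order.

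\begin{prop}\label{Xs}
The exterior $X$ of a hyperbolic knot $K^{p,q}_{0,s}$ with $p\ne0$ is rigid. The manifolds $X_{s}$ are pairwise nonhomeomorphic.
\end{prop}

\begin{proof}
Since $X(\mu)$ is a rational homology sphere, $b_{1}(X)=1$. The filling along the meridian of the knot has $b_{1}=1$, so that meridian is the longitude $\lambda$ of $X$. Thus $X(\lambda)=(S^{2}\x\SI)\#L(s,1)$, which contains a nonseparating sphere, is not $S^{2}\x\SI$, and determines $s$.

It remains to see that all other fillings are L-spaces. This is an instance of~\cite[Theorem~1.1]{gill}, and it can be seen directly as follows. The surgery is integral, so $\mu,\lambda$ is a basis of $H_{1}(\bd X)$. Use coefficients in the Novikov field, twisted by the class dual to a loop in $X$ of infinite order in homology. This loop has nonzero intersection number with the nonseparating sphere, so the twisted Heegaard Floer homology of $X(\lambda)$ vanishes~\cite{ni}. By the twisted surgery triangle~\cite{ap}, the twisted Floer homologies of $X(\mu+n\lambda)$ and $X(\mu+(n+1)\lambda)$ are isomorphic. On a rational homology sphere, twisting only extends scalars. Since $X(\mu)$ is an L-space, so is every $X(\mu+n\lambda)$.

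The order of $H_{1}(X(m\mu+n\lambda))$, $m\ge1$, is $m$ times a constant, and hence is additive under Farey sums of adjacent slopes. By~\cite[Proposition~2.1]{os:lens}, the Farey sum of two adjacent L-space slopes of this form is therefore an L-space slope. Every slope other than $\lambda$ is obtained from the slopes $\mu+n\lambda$ by iterated Farey sums.
\end{proof}

\section{The boundary foliation}\label{bdry}

In this section $X$ is a hyperbolic generalized solid torus. We determine the foliations of $\bd X$ that can extend tautly over $X$. The method is that of slope detection, introduced by S.~Boyer and A.~Clay~\cite{bc}. That planar surfaces constrain boundary foliations is also a theme of recent work of T.~Massoni and J.~Zung~\cite{mz}.

\subsection{Two theorems on filling}

\begin{theorem}[Gabai~{\cite[Corollary~3.1]{ga2}}]\label{gabai}
Let $\bd N$ be a torus and let $N$ have a taut foliation, transverse to $\bd N$, whose restriction to $\bd N$ has a Reeb annulus. Then $N(\alpha)$ has a taut foliation for every slope $\alpha$ other than that of the Reeb annulus.
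\end{theorem}

\begin{theorem}[Hanselman, Rasmussen, Rasmussen, Watson~\cite{hrrw,hrw}]\label{gluing}
Let $N_{1}$ and $N_{2}$ be irreducible, each bounded by one incompressible torus and each having more than one L-space filling. A union $N_{1}\cup N_{2}$ along these tori is an L-space if and only if every slope lies in the interior of the set of L-space slopes of $N_{1}$ or of $N_{2}$.
\end{theorem}

\begin{lemma}\label{XQ}
Let $Q$ be Seifert fibered over the disk with $r\ge2$ exceptional fibers. If the regular fiber of $Q$ is glued to the longitude of $X$, then $X\cup Q$ is an L-space.
\end{lemma}

\begin{proof}
Every slope other than $\lambda$ is interior to the set of L-space slopes of $X$. By Theorem~\ref{gluing}, it is enough to show that the fiber slope is interior to the set of L-space slopes of $Q$.

Filling $Q$ along the fiber gives a connected sum of lens spaces. Any other filling is Seifert fibered over $S^{2}$ with at most $r+1$ exceptional fibers, and its Euler number tends to infinity in absolute value as the slope tends to the fiber slope. When this number is large, there is no foliation transverse to the fibers~\cite{ehn}, and then the filling is an L-space~\cite{ls}.
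\end{proof}

\subsection{The boundary slope is the longitude}

\begin{prop}\label{slope}
Let $\GG$ be a $\CII$ foliation of $X$, transverse to $\bd X$, with no toral or annular leaves. Then $\GG|\bd X$ is a suspension with a closed leaf of slope $\lambda$.
\end{prop}

\begin{proof}
By Theorem~\ref{classical}, $\GG$ is taut. If $\GG|\bd X$ had a Reeb annulus, Theorem~\ref{gabai} would give a taut foliation of $X(\alpha)$ for some $\alpha\ne\lambda$, contrary to Theorem~\ref{lspace}. So $\GG|\bd X$ is a suspension.

Suppose that it has no closed leaf of slope $\lambda$. The asymptotic cycles of a suspension lie on a single ray in $H_{1}(\bd X;\R)$, and this ray is rational only if it contains the class of a closed leaf. Thus there is an integral cohomology class which vanishes on $\lambda$ and is positive on the ray. By Schwartzman's criterion~\cite{sch}, $\bd X$ is fibered by circles of slope $\lambda$ transverse to $\GG|\bd X$. Let $f$ be the first return map on one of these circles.

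The group of orientation preserving homeomorphisms of $\SI$ is simple~\cite[Theorem~4.3]{ghys}. Hence $f=a_{1}a_{2}\cdots a_{r}$, where each $a_{i}$ is conjugate to the rotation of order two. Inserting a cancelling pair, we can assume that $r\ge2$. Over a disk with $r$ holes, form the foliated circle bundle with holonomy $a_{i}$ around the $i$th hole. The torus over the $i$th hole is fibered by closed leaves, each meeting every circle fiber twice. Fill it with a solid torus whose meridian disks cap off these leaves. The result is a Seifert fibered space $Q$ over the disk, with $r$ exceptional fibers of order two and a foliation transverse to all fibers. On $\bd Q$ this foliation is the suspension of $f$.

Glue $Q$ to $X$, matching the foliations and carrying the fibers to the circles of slope $\lambda$. Every leaf that meets $Q$ meets a fiber, which is a closed transversal. The other leaves are leaves of $\GG$, hence are not tori. By Theorem~\ref{classical}, the foliation of $X\cup Q$ is taut. This contradicts Lemma~\ref{XQ} and Theorem~\ref{lspace}.
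\end{proof}

\subsection{Annular leaves}

Let $\GG$ be transverse to $\bd X$ and let $A$ be an annular leaf. The components of $\bd A$ are closed leaves of $\GG|\bd X$, hence essential, so $A$ is incompressible and therefore boundary parallel. It cuts off a solid torus $V_{A}$, and its two boundary circles are oppositely oriented. In particular, there is no annular leaf when $\GG|\bd X$ is a suspension.

The next lemma is a special case of work of Brittenham and Roberts~\cite{br}. Q.~Lyu~\cite{lyu} uses their work together with Theorem~\ref{gabai} in much the same way as we do.

\begin{lemma}\label{annuli}
Let $\GG$ be a $\CII$ foliation of $X$, transverse to $\bd X$. There is a torus, parallel to $\bd X$ and transverse to $\GG$, bounding a copy $X_{1}\subseteq X$ of $X$ such that $\GG|X_{1}$ has no annular leaf.
\end{lemma}

\begin{proof}
The solid tori $V_{A}$ are pairwise nested or disjoint. By Haefliger's theorem, the union of the annular leaves is compact, and those sufficiently near a given one are parallel to it. Therefore every $V_{A}$ lies in one of finitely many maximal solid tori $V_{A_{1}},\dots,V_{A_{k}}$.

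On the side away from $V_{A_{i}}$, the leaf $A_{i}$ is not a limit of annular leaves. So the holonomy along its core has no fixed point near $A_{i}$ on this side. Choose a collar $\SI\x[-1,1]\x[0,\delta)$ of $A_{i}$ on this side, meeting $\bd X$ in $\SI\x\{\pm1\}\x[0,\delta)$, in which $\GG$ is the product of $[-1,1]$ with a foliation of $\SI\x[0,\delta)$. The leaves of the latter spiral to $\SI\x\{0\}$. We can thus choose the coordinates so that the circles $\SI\x\{u\}\x\{z\}$ are transverse to $\GG$ for all $z$ in some open interval $J\subset(0,\delta)$.

Take an arc $\sigma_{i}$ in $[-1,1]\x J$ which joins the two vertical sides and merges smoothly into them in the upward direction. The annulus $B_{i}=\SI\x\sigma_{i}$ is a union of closed transversals, so it is transverse to $\GG$. Remove from $X$ each $V_{A_{i}}$, together with the part of the collar below $B_{i}$. What remains is a copy $X_{1}$ of $X$ with transverse boundary.

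Suppose that $A$ is an annular leaf of $\GG|X_{1}$. Its boundary circles are oppositely oriented, so they meet no closed transversal in $\bd X_{1}$. Hence they miss every $B_{i}$, and $A$ is an entire leaf of $\GG$. But $A$ lies in none of the solid tori $V_{A_{i}}$, which is a contradiction.
\end{proof}

\section{Foliations of class $\CII$}\label{smooth}

\subsection{The proof of Theorem~\ref{boundary}}

If $X$ fibers over $\SI$, turbulize the fibration along $\bd X$. This gives a $\Ci$ foliation of depth one whose only compact leaf is $\bd X$, and it is Reebless because $X$ is not a solid torus.

Conversely, suppose that $X$ has a Reebless $\CII$ foliation with $\bd X$ as a leaf. Applying Theorem~\ref{classical} to the double, we see that its toral leaves are incompressible, hence boundary parallel. Proposition~\ref{trim} gives a $\CII$ foliation $\GG$ of $X$ without toral leaves which is linear on $\bd X$. Since $\GG|\bd X$ is a suspension, there are no annular leaves. By Proposition~\ref{slope}, $\GG|\bd X$ has a closed leaf of slope $\lambda$. Being linear, it is a fibration by circles of that slope.

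Cap these circles off with meridian disks. By Corollary~\ref{tautcrit}, we obtain a taut foliation of $X(\lambda)$. This manifold contains a nonseparating sphere, so by Theorem~\ref{classical} the foliation is the product foliation of $S^{2}\x\SI$. Consequently $X$ is not rigid, and the leaves of $\GG$ are the fibers of a fibration of $X$ over $\SI$.\qed

\subsection{The proof of Theorem~\ref{closed}}

We need one more classical result, first proven in Thurston's thesis.

\begin{theorem}[Thurston, Levitt~\cite{lev}]\label{levitt}
Let $\HH$ be a $\CII$ foliation, without compact leaves, of an orientable circle bundle over a closed, orientable surface of genus at least two. Then $\HH$ is isotopic to a foliation transverse to the fibers.
\end{theorem}

Let $M=X\cup Z$ be as in Theorem~\ref{closed} and set $T=\bd X$. Both pieces are irreducible with incompressible boundary, so $M$ is irreducible and $T$ is incompressible. Suppose that $\FF$ is a Reebless $\CII$ foliation of $M$. We will derive a contradiction.

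\subsubsection{Cutting along toral leaves}

The toral leaves of $\FF$ are incompressible. By Haken finiteness, there is a maximal finite family $\TT$ of toral leaves, possibly empty, such that no component of $M$ cut along $\TT$ is $T^{2}\x I$. Since $X$ contains no essential torus or annulus, an isotopy of $\FF$ moves all members of $\TT$ into the interior of $Z$. There they can be made \emph{vertical}, that is, unions of regular fibers.

Let $W$ be the component of $M$ cut along $\TT$ which contains $X$. By maximality of $\TT$, every toral leaf in the interior of $W$ is boundary parallel. We have $W=X\cup Z'$, where $Z'$ is Seifert fibered over an orientable orbifold. If this orbifold is an annulus without cone points, then $W\cong X$ and $\FF|W$ contradicts Theorem~\ref{boundary}. In every other case, the base orbifold of $Z'$ has negative Euler characteristic, and we assume this from now on.

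By Proposition~\ref{trim}, $W$ has a taut $\CII$ foliation $\GG$ without toral leaves which is linear on each component of $\bd W$. The boundary of $W$ may be empty.

\begin{lemma}\label{notvertical}
No closed leaf of $\GG|\bd W$ has the slope of the fiber.
\end{lemma}

\begin{proof}
Otherwise, some component $T'$ of $\bd W$ is fibered by closed leaves of that slope. Fill $T'$ with a solid torus whose meridian disks cap off these leaves, and double the result along its remaining boundary, if there is any. We obtain a closed manifold $N$ with a foliation which is taut by Corollary~\ref{tautcrit}.

A vertical annulus in $Z'$ from $T$ to $T'$ is capped off in $N$ to a disk. This disk lies outside $X$ and its boundary has slope $\lambda$. Thus $X$, together with a neighborhood of the disk, is $X(\lambda)$ with an open ball removed, and $X(\lambda)$ is a connected summand of $N$. Since $X$ is rigid, $N$ is reducible and is not $S^{2}\x\SI$. This contradicts Theorem~\ref{classical}.
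\end{proof}

\subsubsection{The torus $T$}

By the general position theorem of Roussarie and Thurston~\cite{rou,th}, a closed incompressible surface in a tautly foliated manifold is isotopic either to a leaf or to a surface whose only tangencies with the foliation are finitely many saddles. Here $\GG$ has no toral leaves, and there can be no saddles because $\chi(T)=0$. So we may assume that $T$ is transverse to $\GG$. By Lemma~\ref{annuli}, after a further isotopy of $T$, we may also assume that $\GG|X$ has no annular leaf.

Proposition~\ref{slope} now applies to $\GG|X$. It shows that $\GG|T$ is a suspension with a closed leaf $c$ of slope $\lambda$. Thus $\GG$ induces a suspension on every component of $\bd Z'$, and the loop $c$, which lies in a leaf, is isotopic to a regular fiber of $Z'$.

\begin{lemma}\label{noannulus}
The foliation $\GG|Z'$ has no annular leaf.
\end{lemma}

\begin{proof}
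An annular leaf $A$ has essential boundary, so it is incompressible. The base orbifold has negative Euler characteristic, so $A$ is boundary parallel or isotopic to a vertical annulus.

Suppose that both components of $\bd A$ lie on the same torus. Then they are oppositely oriented. This is clear if $A$ is boundary parallel. If $A$ is vertical, it holds because $\bd A$ is nullhomologous in $Z'$ while the fiber has infinite order in $H_{1}(Z')$, the base being orientable and having boundary. But a suspension has no oppositely oriented closed leaves.

Suppose instead that the components of $\bd A$ lie on different tori. Then $A$ is vertical and at least one of them lies on $\bd W$, contrary to Lemma~\ref{notvertical}.
\end{proof}

\subsubsection{The double of $Z'$}

Let $D$ be the double of $Z'$ and let $\HH$ be the double of $\GG|Z'$. Then $\HH$ is a $\CII$ foliation of a closed Seifert fibered space whose base orbifold is orientable and hyperbolic.

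\begin{lemma}\label{nocompact}
The foliation $\HH$ has no compact leaf.
\end{lemma}

\begin{proof}
A toral leaf of $\HH$ would be a toral leaf of $\GG$, the mirror image of one, or the double of an annular leaf of $\GG|Z'$. So there is none, and $\HH$ is taut. A compact leaf $L$ is then incompressible and is not a torus. It is therefore isotopic to a surface transverse to the fibers, and has nonzero intersection number with the regular fiber. On the other hand, the fiber is isotopic to the loop $c$. This loop lies in a leaf, so it is either disjoint from $L$ or can be pushed off $L$. This is a contradiction.
\end{proof}

Some finite cover of $D$ is an orientable circle bundle over a closed, orientable surface of genus at least two. By Lemma~\ref{nocompact}, the lift of $\HH$ has no compact leaf. By Theorem~\ref{levitt}, we may assume that it is transverse to the fibers, so that each leaf is a covering space of the base. A loop in a leaf which projects to a nullhomotopic loop in the base is then nullhomotopic.

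However, a power of $c$ lifts to a loop in a leaf which is freely homotopic to a nonzero multiple of the fiber. Its projection to the base is nullhomotopic, while the loop itself is essential. This contradiction completes the proof of Theorem~\ref{closed}.\qed

\section{Foliations of class $\CO$}\label{continuous}

In this section we prove Theorem~\ref{examples}. Let $X=X_{s}$ be one of the rigid manifolds of Section~\ref{rigid}. By~\cite[Theorem~5.5]{ga1}, $X$ has a taut foliation of finite depth, transverse to $\bd X$, which induces a suspension on $\bd X$. Spinning it along the boundary gives a Reebless $\CO$ foliation $\FF_{X}$ with $\bd X$ as a leaf.

\subsection{Positive Betti number}

Let $\Sigma$ be the compact, orientable surface of genus $g\ge1$ with one boundary component. Form $M=X\cup Z$ as in Theorem~\ref{closed}, with $Z=\Sigma\x\SI$.

The kernel of $H_{1}(T;\Q)\to H_{1}(X;\Q)$ is spanned by $\lambda$, which is the fiber of $Z$. The kernel of $H_{1}(T;\Q)\to H_{1}(Z;\Q)$ is spanned by $\bd\Sigma$. These kernels are distinct, so the Mayer--Vietoris sequence gives
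\[
b_{1}(M)=1+(2g+1)-2=2g.
\]
Since $M$ is irreducible, Gabai's theorem gives a taut $\CO$ foliation of finite depth. Applied to a nonseparating vertical torus, it also gives a taut foliation which is $\Ci$ off that one leaf. By Theorem~\ref{closed}, every transversely oriented $\CII$ foliation of $M$ has a Reeb component.

The manifold $X_{s}$ is the only hyperbolic piece in the torus decomposition of $M$, so distinct values of $s$ give distinct manifolds. This proves (1).

\subsection{Rational homology spheres}

Now let $Z$ be Seifert fibered over the disk with two exceptional fibers of order three, and form $M=X\cup Z$ as before. The manifold $Z$ fibers over $\SI$. Turbulize this fibration along $\bd Z$ and glue it to $\FF_{X}$, reversing one transverse orientation if necessary. The result is a Reebless $\CO$ foliation of $M$.

Take homology with coefficients in $\Z/2$. Since $H_{1}(X(\mu))=0$, we have $H_{1}(X)=\Z/2$, generated by $\mu$. Since $H_{1}(X(\lambda))\ne0$, the class of $\lambda$ is zero in $H_{1}(X)$. Filling $Z$ along the fiber gives a connected sum of two lens spaces of order three, so $H_{1}(Z)=\Z/2$, generated by the fiber $\lambda$. It follows that $H_{1}(T)\to H_{1}(X)\oplus H_{1}(Z)$ is an isomorphism, and hence that $H_{1}(M)=0$.

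Therefore $b_{1}(M)=0$ and every foliation of $M$ is transversely orientable. Theorem~\ref{closed} applies to all $\CII$ foliations of $M$, and distinct values of $s$ again give distinct manifolds. This proves (2).

\subsection{Knots in lens spaces}

Let $K$ be the core of the filling solid torus in the lens space $X(\mu)$. It is a hyperbolic knot. Attaching a Reeb component to $\FF_{X}$ gives a $\CO$ foliation of $X(\mu)$ whose only Reeb component has core $K$.

The fundamental group of $X(\mu)$ has odd order, so every foliation of $X(\mu)$ is transversely orientable. A $\CII$ foliation whose only Reeb component had core $K$ would restrict to a Reebless $\CII$ foliation of $X$ with $\bd X$ as a leaf. By Theorem~\ref{boundary}, there is none. This proves (3), and the proof of Theorem~\ref{examples} is complete.\qed

\end{document}
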